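\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\kb}{\overline\kappa}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[The Zariski-Lipman conjecture and Kodaira dimension]{The Zariski-Lipman conjecture and the logarithmic Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
Abstract. We prove that a normal algebraic surface, not necessarily affine or projective, is smooth if its smooth locus has trivial tangent bundle and logarithmic Kodaira dimension at most one. We also prove the Zariski-Lipman conjecture for all complete algebraic surfaces whose canonical divisor is not big. Starting from the recent two-dimensional counterexample to the conjecture, we construct rational affine counterexamples of every logarithmic Kodaira dimension in every dimension at least three.
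\end{small}

\section*{Introduction}

Let $T_V$ denote the sheaf of derivations of an algebraic variety $V$, and let $V^0$ be the smooth locus of $V$. Our subject is the range of validity of the Zariski-Lipman conjecture.

\begin{conjecture}
In characteristic $0$, a variety $V$ for which $T_V$ is locally free is smooth.
\end{conjecture}

Such a variety is normal \cite[Theorem 3]{Li}. On a normal variety, $T_V$ is free exactly when the tangent bundle of $V^0$ is trivial. The conjecture holds for positively graded rings \cite{H}, for complete intersections \cite{Ka}, for log canonical singularities \cite{Dr,GK}, and when the singular locus has codimension at least three \cite{SS,Fl}. The results closest to ours are the following, where $\kb$ is the logarithmic Kodaira dimension.

(i) I. Biswas, R. V. Gurjar and S. U. Kolte \cite[Theorem 0.1]{BGK} studied normal surfaces $V$ such that $V^0$ has trivial tangent bundle. They proved that $V$ is smooth if it is affine and $\kb(V^0)\leq 1$. They also treated projective $V$, leaving one case open.

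(ii) P. Graf \cite{G} settled that case. He also proved the conjecture for almost homogeneous compact surfaces and for projective surfaces with generically nef tangent sheaf.

(iii) H. Bergner and P. Graf \cite{BG} proved the conjecture for surface singularities with $p_g-g-b\leq 2$. Here $p_g$ is the geometric genus, $g$ is the sum of the genera of the exceptional curves and $b$ is the first Betti number of the dual graph. They applied this to compact surfaces having two generically independent vector fields twisted by line bundles with $c_1=0$.

(iv) A preprint of OpenAI \cite{OA} constructs a singular normal affine complex surface with free tangent sheaf. M. Corr\^ea \cite{Co} has since found restrictions on the foliations of any such surface.

In view of (iv), one would like to know for which dimensions and which values of $\kb(V^0)$ the conclusion of (i) holds, with no affine or projective hypothesis. We answer this question. For complete surfaces we also replace the positivity assumptions on $T_V$ in (ii) and (iii) by the weaker assumption that $K_V$ is not big.

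Let $V$ be a normal surface and $W\to V$ a resolution which is an isomorphism over $V^0$. Choose a smooth projective completion $X$ of $W$. We arrange that the reduced exceptional divisor $E$ and the boundary $D=X-W$ are divisors with simple normal crossings (SNC). Then $\kb(V^0)$ is the Iitaka dimension of $K_X+D+E$. Let $H(V)$ be the space of regular $2$-forms on $V^0$ with at most simple poles along $D$; no condition is imposed along $E$. If $V$ is complete, then $H(V)=H^0(V,K_V)$.

All varieties are over $\C$. By the Lefschetz principle, Assertions (1) and (2) below then hold over every algebraically closed field of characteristic $0$.

\begin{theorem}\label{main}
Let $V$ be an algebraic surface such that $T_V$ is locally free.
\begin{enumerate}
\item If $V$ is singular, then $H(V)$ defines a generically finite rational map. In particular, if $V$ is complete and $K_V$ is not big, then $V$ is smooth.
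\item Suppose that $\kb(V^0)\leq 1$. If the tangent bundle of $V^0$ is trivial, then $V$ is smooth. More generally, $V$ is smooth at each point at which some global section of $\OO_V(-mK_V)$, $m\geq 1$, does not vanish.
\item Suppose that $V$ is singular. Then for every $n\geq 3$ and every $\kappa\in\{-\infty,0,1,\ldots,n\}$ there is a singular, normal, rational, affine variety of dimension $n$ whose smooth locus has trivial tangent bundle and logarithmic Kodaira dimension $\kappa$.
\end{enumerate}
\end{theorem}

The proof of the theorem does not use \cite{OA}. The ``if'' part of the following corollary is Assertion (2). The ``only if'' part follows by applying Assertions (2) and (3) to the surface of \cite{OA}.

\begin{corollary}
Let $n\geq 2$ and $\kappa\in\{-\infty,0,1,\ldots,n\}$. Consider the normal varieties $V$ of dimension $n$ such that $V^0$ has trivial tangent bundle and $\kb(V^0)=\kappa$. All of them are smooth if and only if $n=2$ and $\kappa\leq 1$.
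\end{corollary}

The main local point is that the non-log-canonical subscheme of a singular surface with locally free tangent sheaf has embedding dimension at least two. As in \cite{G,BG}, the input is a theorem of van Straten and Steenbrink. A lifting theorem of Ambro then gives Assertion (1). For Assertion (2) we follow \cite{BGK} in aiming at a $\C^*$-fibration and at Hochster's theorem. Assertion (1) and a bound on discrepancies take the place of affineness. Assertion (3) is proved by an affine modification of $\A^3$.

\medskip
\noindent{\it Remark.} We do not know whether the hypothesis on $-mK_V$ can be dropped from Assertion (2), that is, whether local freeness of $T_V$ and $\kb(V^0)\leq 1$ alone force a surface to be smooth. By Assertion (1), the only complete surfaces left in doubt are those with $K_V$ big and $\kb(V^0)\leq 1$.

\section{Preliminaries}

We first collect the local results that we use.

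\begin{theorem}\label{cited}
Let $p$ be a singular point of a normal surface $V$, with local ring $(R,\m)$. Let $\pi:W\to V$ be the minimal good resolution and $E$ the reduced exceptional divisor over $p$.
\begin{enumerate}
\item Every derivation of $R$ lifts to a section of $T_W(-\log E)$ near $E$ {\rm(see \cite[\S 2]{G})}.
\item Let $\beta$ be a regular $1$-form on a punctured neighbourhood of $p$. If $d\beta$ has at most simple poles along $E$, then $\beta$ is regular along $E$ {\rm\cite[Corollary 1.4]{SS}}.
\item Let $C$ be a component of $E$. There is a constant $c$ such that every $h\in R$ with $\ord_C h\geq cl$ lies in $\m^l$ {\rm\cite{Iz}}.
\end{enumerate}
\end{theorem}

The next statement summarizes the minimal model theory of open surfaces. See \cite[\S 3.7]{KM} and \cite{Fu} for (1) and (2). Part (3) is a case of the Koll\'ar-Shokurov connectedness theorem \cite[Theorem 5.48]{KM}.

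\begin{theorem}\label{mmp}
Let $\Delta$ be a reduced SNC divisor on a smooth projective surface $X$. There are birational morphisms $X=Y_0\to Y_1\to\cdots\to Y_r$ of normal projective $\Q$-factorial surfaces with the following properties, where $\Delta_i$ is the push-forward of $\Delta$ to $Y_i$.
\begin{enumerate}
\item The pair $(Y_i,\Delta_i)$ is log canonical, and it is Kawamata log terminal off $\Delta_i$. The map $Y_i\to Y_{i+1}$ contracts one irreducible curve $G_i$, with $G_i^2<0$ and $(K_{Y_i}+\Delta_i)\cdot G_i<0$.
\item If $\kb(X-\Delta)\geq 0$, then $K_{Y_r}+\Delta_r$ is semiample of Iitaka dimension $\kb(X-\Delta)$. Otherwise, either $Y_r$ has Picard number one, or $Y_r$ has a $\PP^1$-fibration with irreducible fibers on which $K_{Y_r}+\Delta_r$ has negative degree.
\item The set $G_i\cap\Delta_i$ is connected or empty.
\end{enumerate}
\end{theorem}

In the rest of this section, and in Sections 2 and 3, $V$ is a surface with locally free tangent sheaf and $p$ is a singular point of $V$. We keep the notation of Theorem \ref{cited}.

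Choose a basis $v_1,v_2$ of $\Der_\C R$. The $2$-form $\sigma$ with $\sigma(v_1,v_2)=1$ generates $\OO_V(K_V)$ at $p$. By Theorem \ref{cited}(1), $v_1\wedge v_2$ is a regular section of $\OO_W(-K_W-E)$ near $E$. Its divisor of zeros $A$ is effective and supported on $E$. Near $E$ we have
\begin{equation}\label{eqA}
\dv(\sigma)=-E-A,\qquad \pi^*K_V=K_W+E+A.
\end{equation}
Let $I\subset R$ be the ideal of those $h$ for which $h\sigma$ has at most simple poles along $E$. The ring $R/I$ has finite length.

We use Hochster's theorem in the following form. The passage from a derivation to a grading is classical; compare \cite{SW}.

\begin{lemma}\label{euler}
Let $C$ be a component of $E$ and $\nu=\ord_C$. Suppose that $v\in\Der_\C R$ and $\lambda\in\C$ satisfy
\begin{equation}\label{eqE}
\nu\bigl(v(h)-\lambda\,\nu(h)\,h\bigr)>\nu(h)\qquad\text{for all } 0\neq h\in R.
\end{equation}
Then $\lambda=0$.
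\end{lemma}

\begin{proof}
If not, we may take $\lambda=1$. The ideals $F^j=\{h\in R:\nu(h)\geq j\}$ define the $\m$-adic topology, by Theorem \ref{cited}(3). They are preserved by $v$, which acts on $F^j/F^{j+1}$ as multiplication by $j$. So $v$ is diagonalizable on each $R/F^l$, and
\[
\widehat R=\prod_{j\geq 0}R_j,\qquad R_j=\ker(v-j),\qquad R_iR_j\subset R_{i+j},\qquad R_0=\C.
\]
The maximal ideal of $\widehat R$ is generated by finitely many homogeneous elements. By induction on the degree, they generate $R'=\bigoplus R_j$ as a $\C$-algebra. Thus $\widehat R$ is the completion of a finitely generated positively graded domain $R'$ at its vertex.

The completions of $\Der_\C R$ and $\Der_\C R'$ both equal the module of continuous derivations of $\widehat R$. Hence $\Der_\C R'$ is free at the vertex. By \cite{H}, this forces $R'$ to be a polynomial ring. Then $p$ is a smooth point, a contradiction.
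\end{proof}

\section{Proof of Assertion (1) of Theorem \ref{main}}

We begin with the local statement. Since $R/I$ has length $p_g-g-b$ \cite[\S 3]{BG}, it contains the theorem of Bergner and Graf quoted in the Introduction.

\begin{lemma}\label{curv}
The ring $R/I$ is not a quotient of $\C[[t]]$. In other words, $I\subset\m$ and $\m/I$ is not a principal ideal.
\end{lemma}

\begin{proof}
Let $N$ be the $R$-module of germs of regular $1$-forms on punctured neighbourhoods of $p$. It is the dual of $\Der_\C R$, so it is free of rank two. Let $N_0\subset N$ be the submodule of forms which are regular along $E$, and put $M=N/N_0$. By Theorem \ref{cited}(2), the exterior derivative induces a $\C$-linear injection
\begin{equation}\label{eqd}
d:M\longrightarrow R\sigma/I\sigma\cong R/I.
\end{equation}

{\bf Step 1.} We have $N_0\subset\m N$, so that $\dim M/\m M=2$.

This observation comes from \cite[\S 3]{G}. If it fails, there are $\beta\in N_0$ and $v\in\Der_\C R$ with $\beta(v)=1$. The lift of $v$ then has no zero on $E$. A logarithmic vector field vanishes at the nodes of $E$, so $E$ is a smooth irreducible curve and $v$ generates its tangent bundle. The action of $v$ on $\OO_W(-E)/\OO_W(-2E)$ is therefore a connection on this line bundle. This gives $E^2=0$, which is false.

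{\bf Step 2.} We have $IM=0$.

Every $\beta\in N$ is the contraction $i_v\sigma$ for some $v\in\Der_\C R$. For $h\in I$, the form $h\beta=i_v(h\sigma)$ is the contraction of a logarithmic $2$-form with a logarithmic vector field. Hence $h\beta$ is logarithmic along $E$, and so is $d(h\beta)$. By the injectivity of \eqref{eqd}, $h\beta\in N_0$.

{\bf Step 3.} The map \eqref{eqd} sends the socle of $M$ into the socle of $R/I$.

Let $\beta\in N$ satisfy $\m\beta\subset N_0$, and let $0\neq h\in\m$. The form $\gamma=h\beta$ is regular along $E$, and
\[
h\,d\beta=d\gamma-\frac{dh}{h}\wedge\gamma .
\]
The right side has at most a simple pole along each component of $E$. Thus $h\,d\beta\in I\sigma$.

{\bf Step 4.} Suppose that $R/I$ is a quotient of $\C[[t]]$. By Steps 1 and 2, $M$ is a $\C[[t]]$-module of finite length which is a direct sum of two nonzero cyclic modules. Its socle has dimension two. The socle of $R/I$ has dimension at most one. This contradicts Step 3 and the injectivity of \eqref{eqd}.
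\end{proof}

Now let $\pi:W\to V$ be the minimal good resolution of all the singular points, and let $X$ and $D$ be as in the Introduction. We write $E$ and $A$ for the sums of the divisors attached above to the singular points, and put
\[
\Delta=D+E,\qquad L=K_X+\Delta+A.
\]
The divisors $D$ and $E$ are disjoint. By \eqref{eqA}, $L|_W=\pi^*K_V$ and $H^0(X,L)=H(V)$.

The next lemma is a case of Ambro's lifting theorem \cite[\S 6]{Am}, which builds on the method of Esnault and Viehweg \cite{EV}. We recall the argument.

\begin{lemma}\label{lift}
The natural map $H(V)\to R\sigma/I\sigma$ is surjective.
\end{lemma}

\begin{proof}
The space $R\sigma/I\sigma$ embeds in $H^0(A,\OO_A(L))$. In view of the exact sequence
\[
0\longrightarrow\OO_X(K_X+\Delta)\longrightarrow\OO_X(L)\longrightarrow\OO_A(L)\longrightarrow 0,
\]
it suffices to show that $H^1(X,K_X+\Delta)\to H^1(X,L)$ is injective. Since $A$ is supported on $\Delta$ and $X-\Delta=V^0$, there are natural maps
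\[
H^1(X,\Omega^2_X(\log\Delta))\to H^1(X,L)\to H^1(V^0,\Omega^2_{V^0})\to H^3(V^0,\C).
\]
The last one comes from the inclusion of $\Omega^2[-2]$ in the de Rham complex. The composite is injective, because the logarithmic Hodge to de Rham spectral sequence degenerates at $E_1$ \cite[3.2.13]{De}.
\end{proof}

We can now prove Assertion (1). By Lemma \ref{curv}, $I\subset\m$. So by Lemma \ref{lift}, some $\sigma_0\in H(V)$ generates $R\sigma$. Let $P\subset R$ be the $\C$-algebra generated by the functions $\tau/\sigma_0$ with $\tau\in H(V)$. The same lemma shows that $P\to R/I$ is surjective.

The normalization $P'$ of $P$ is contained in $R$, since $R$ is normal. If $\dim P\leq 1$, then $P'$ is $\C$ or the coordinate ring of a smooth curve. Its Artinian local quotient $R/I$ is then a quotient of $\C[[t]]$, contrary to Lemma \ref{curv}. Hence $\dim P=2$, which means that $H(V)$ defines a generically finite map. \qed

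\section{Proof of Assertion (2) of Theorem \ref{main}}

We need the fact that all the discrepancies on the minimal good resolution are at most $-2$.

\begin{lemma}\label{disc}
We have $A\geq E$.
\end{lemma}

\begin{proof}
We work over one singular point $p$. By Lemma \ref{curv}, $A\neq 0$. Hence $(K_W+E)\cdot A=-A^2>0$, and some component $C$ of $E$ satisfies $(K_W+E)\cdot C>0$. There is an exact sequence
\[
0\longrightarrow\OO_C\longrightarrow T_W(-\log E)|_C\longrightarrow\OO_C(-K_W-E)\longrightarrow 0,
\]
in which $1\in\OO_C$ goes to $z\,\partial/\partial z$ for a local equation $z$ of $C$. The last term has negative degree. So any $v\in\Der_\C R$ restricts on $C$ to $\lambda z\,\partial/\partial z$ for a constant $\lambda$. This gives \eqref{eqE}, and $\lambda=0$ by Lemma \ref{euler}. Thus $v$ strictly increases the order of vanishing along $C$. By Theorem \ref{cited}(3),
\begin{equation}\label{eqnil}
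v^l(h)\to 0\ \text{ $\m$-adically as } l\to\infty,\quad\text{for all } v\in\Der_\C R,\ h\in R.
\end{equation}

Suppose that a component $C'$ of $E$ does not occur in $A$. Take a general point $q\in C'$ and local coordinates $s,t$ at $q$ with $C'=\{t=0\}$. The fields $v_1,v_2$ form a basis of $T_W(-\log E)$ at $q$. So some $v\in\Der_\C R$ has the value $t\,\partial/\partial t$ in the fiber of this bundle at $q$. This $v$ preserves the maximal ideal of $\OO_{W,q}$. It induces a derivation $v_0$ of degree zero of the associated graded ring $\C[s,t]$, with $v_0(t)=t$.

By \eqref{eqnil}, the initial form $\ini(h)$ at $q$ of any nonzero $h\in R$ is killed by a power of $v_0$. Write $t=h_1/h_2$ with $h_1,h_2\in R$. Then $\ini(h_1)=t\ini(h_2)$, and for large $l$
\[
(v_0-1)^l\ini(h_1)=t\,v_0^l\ini(h_2)=0.
\]
The nonzero element $\ini(h_1)$ is thus killed by powers of both $v_0$ and $v_0-1$. This is impossible.
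\end{proof}

If the tangent bundle of $V^0$ is trivial, then so is $K_V$. It is therefore enough to prove the last sentence of Assertion (2). Suppose that $\kb(V^0)\leq 1$ and that a section of $\OO_V(-mK_V)$ does not vanish at the singular point $p$. Deleting the other singular points does not change $V^0$, so we assume that $p$ is the only one. Then $E$ is connected. The section gives a linear equivalence on $X$,
\begin{equation}\label{eqM}
mL\sim D'-\Gamma,
\end{equation}
where $D'$ is supported on $D$, and $\Gamma$ is effective and disjoint from $E$. By Assertion (1), $L$ is big. Hence $D'$ is big, and so is $D$.

Apply Theorem \ref{mmp} to $(X,\Delta)$. For $Y=Y_i$, we denote push-forwards of divisors to $Y$ by a subscript $Y$.

\begin{lemma}\label{steps}
Each curve $G_i$ is either contained in the image of $E$ or disjoint from it. On each $Y=Y_i$, the divisor $E_Y$ is nonzero, has negative definite intersection form, and is disjoint from $D_Y$ and $\Gamma_Y$.
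\end{lemma}

\begin{proof}
We use induction on $i$. Let $\mu:X\to Y=Y_i$ be the natural map, and assume the first statement for $G_0,\ldots,G_{i-1}$. Then $\mu^{-1}(\mu(E))=E$. If $\mu(E)$ were a point, then $Y$ would be isomorphic to $V$ near that point and $\Delta_Y$ would not pass through it. So $p$ would be log terminal, contrary to \eqref{eqA}. Thus $E_Y\neq 0$, and its support is $\mu(E)$. The second statement for $Y$ follows.

Suppose that $G=G_i$ meets $E_Y$ and is not contained in it. Then $G$ is not a component of $D_Y$ or $\Gamma_Y$. By Theorem \ref{mmp}(3), $G$ does not meet $D_Y$. So \eqref{eqM} gives
\begin{equation}\label{eqneg}
L_Y\cdot G\leq 0.
\end{equation}

By contracting $(-1)$-curves in the fibers of $\mu$ over $Y-E_Y$, we obtain a resolution $\mu':X'\to Y$ which agrees with $\mu$ near $E$ and is minimal over $Y-E_Y$. Since $L$ is numerically trivial on $E$, we have
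\[
\mu'^*L_Y=K_{X'}+E+A+B',
\]
where $B'$ is supported on the strict transform of $D_Y$ and the exceptional curves over $Y-E_Y$. Minimality gives $B'\geq 0$.

Let $G'$ be the strict transform of $G$. It is not a component of $E$ or $B'$. As $G'^2\leq G^2<0$, adjunction gives $K_{X'}\cdot G'\geq -1$. As $G'$ meets $E$, Lemma \ref{disc} gives $(E+A)\cdot G'\geq 2$. Therefore $L_Y\cdot G\geq 1$, contradicting \eqref{eqneg}.
\end{proof}

From now on $Y=Y_r$. The divisor $D_Y$ is big. By Lemma \ref{steps} and \eqref{eqM}, $L_Y$ is numerically trivial on $E_Y$. Since $A_Y\geq E_Y\neq 0$, we get
\begin{equation}\label{eqpos}
(K_Y+\Delta_Y)\cdot A_Y=-A_Y^2>0.
\end{equation}
We derive a contradiction for each value of $\kb(V^0)$.

\subsection{The case $\kb(V^0)=-\infty$}
The components of $E_Y$ have negative self-intersection, so the Picard number of $Y$ is not one. Hence $Y$ has a $\PP^1$-fibration with irreducible fibers, whose general fiber $F$ satisfies $(K_Y+\Delta_Y)\cdot F<0$. No component of $E_Y$ is a fiber, so $E_Y\cdot F\geq 1$. Since $D_Y$ is big, $D_Y\cdot F\geq 1$. Thus $(K_Y+\Delta_Y)\cdot F\geq 0$, a contradiction.

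\subsection{The case $\kb(V^0)=0$}
Here $K_Y+\Delta_Y$ is numerically trivial, contrary to \eqref{eqpos}.

\subsection{The case $\kb(V^0)=1$}
There is a fibration $f:Y\to B$ onto a smooth curve such that $K_Y+\Delta_Y$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor. Let $F$ be a general fiber. By \eqref{eqpos}, $E_Y\cdot F\geq 1$. Again $D_Y\cdot F\geq 1$. Since $(K_Y+\Delta_Y)\cdot F=0$, the curve $F$ is rational, and $\Delta_Y$ has exactly two horizontal components. They are cross-sections $C_0\subset E_Y$ and $C_\infty\subset D_Y$.

Write the function field of $Y$ as $\C(B)(z)$, where the divisor of $z$ on the generic fiber is $C_0-C_\infty$. Let $v$ be the $\C(B)$-derivation $z\,\partial/\partial z$.

\medskip
{\bf Claim.} The vector field $v$ is regular at the general point of every curve on $Y$.
\medskip

Assume the claim for the moment. By Lemma \ref{steps}, a punctured neighbourhood of $p$ in $V$ is an open subset of $Y$. Since $V$ is normal, $v\in\Der_\C R$. Along the strict transform of $C_0$, which is a component of $E$, the field $v$ satisfies \eqref{eqE} with $\lambda=1$. This contradicts Lemma \ref{euler}.

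It remains to prove the claim, which is clear for horizontal curves. Fix $o\in B$ and a local parameter $b$ at $o$, and put
\[
\Omega=\frac{db}{b}\wedge\frac{dz}{z}.
\]
For a prime divisor $G$ lying over $o$ on any normal birational model of $Y$, put $e(G)=1+\ord_G\Omega$. This is the log discrepancy of $G$ for the SNC divisor
\[
\{z=0\}+(\{o\}\times\PP^1)+\{z=\infty\}\quad\text{on } B\times\PP^1.
\]
Hence $e(G)$ is a non-negative integer. It is zero exactly when $G$ is $\{o\}\times\PP^1$ or arises by successively blowing up nodes of this divisor and of its total transforms. The action of $\C^*$ on $z$ lifts to such blow-ups. So $v$ is regular along $G$ whenever $e(G)=0$.

The divisor $\dv(\Omega)+\Delta_Y$ on $Y$ is vertical, and it has degree zero on every component of every fiber. By Zariski's lemma, it equals $-c\,f^*(o)$ near $f^{-1}(o)$, for some $c\in\Q$. The log discrepancy of $G$ for the pair $(Y,\Delta_Y)$ is therefore
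\begin{equation}\label{eqld}
e(G)+c\ord_G b.
\end{equation}

Take a smooth surface which dominates $Y$ and is obtained from $B\times\PP^1$ by blowing up points. On it, the curves $G$ over $o$ with $e(G)=0$ form a chain joining the strict transforms of $C_0$ and $C_\infty$. If $c\leq 0$, then \eqref{eqld} is non-positive on this chain. Since $(Y,\Delta_Y)$ is Kawamata log terminal off $\Delta_Y$, the chain then maps into $\Delta_Y$. This is impossible, because $\Delta_Y$ is the disjoint union of $E_Y\supset C_0$ and $D_Y\supset C_\infty$. Hence $c>0$.

If $G$ is a component of $f^{-1}(o)$ on $Y$ itself, its log discrepancy is $0$ or $1$. By \eqref{eqld}, $e(G)<1$, so $e(G)=0$. This proves the claim and Assertion (2). \qed

\section{Proof of Assertion (3) of Theorem \ref{main}}

The notation of this section is independent of the previous ones. Let $S$ be an affine neighbourhood of a singular point $p$ of the given surface, small enough that $T_S$ is free. Let $B$ be its coordinate ring. By Noether normalization, $B$ is finite over a polynomial subring $\C[u]=\C[u_1,u_2]$.

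\begin{lemma}\label{three}
There are a normal affine threefold $Z$, a morphism $\varphi=(u_1,u_2,t):Z\to\A^3$ and an integer $N\geq 1$ with the following properties.
\begin{enumerate}
\item The map $\varphi$ is an isomorphism over $\{t\neq 0\}$.
\item $Z$ has a singular point over $(u_1(p),u_2(p),0)$.
\item The tangent bundle of $Z^0$ is trivial, and $t^{-N}du_1\wedge du_2\wedge dt$ generates its canonical bundle.
\end{enumerate}
\end{lemma}

The threefold $Z$ is an affine modification of $\A^3$ in the sense of \cite{KZ}. Along $t=0$ it will be \'etale locally isomorphic to $S\times\A^1$. To trivialize its tangent bundle we use the standard patching argument with elementary matrices.

\subsection{Proof of Lemma \ref{three}}\mbox{}

{\bf Step 1.} We present an open subset of $S$ as a hypersurface.

Let $\alpha_1,\alpha_2$ be a basis of the cotangent bundle of $S^0$. Write $du_i=\sum_j J_{ij}\alpha_j$ with $J_{ij}\in B$. Then $\det J\neq 0$, and after renumbering the $\alpha_j$ we have $J_{11}\neq 0$. Let $0\neq w\in B$ generate the function field of $S$ over $\C(u)$. Choose $0\neq\delta\in\C[u]$ such that
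\begin{itemize}
\item $\delta B\subset\C[u][w]$ and $\delta(p)=0$,
\item $B[1/\delta]$ is \'etale over $\C[u]$, and
\item $J_{11}$ and $\det J$ are units in $B[1/\delta]$.
\end{itemize}
Put $x=\delta w$. The ring $B[1/x]$ is finite over $\C[u][x,1/x]$. As $\delta$ is a unit in the former ring, it is a unit in the latter. So the latter contains $1/\delta$ and $w$, and
\begin{equation}\label{eqhyp}
B[1/x]=\C[u][x,1/x].
\end{equation}
Let $f\in\C[u][T]$ be the minimal polynomial of $x$. Since $B[1/x]$ is \'etale over $\C[u]$, the element $f'(x)$ is a unit in $B[1/x]$.

Let $b_1,\ldots,b_k$ generate the $\C$-algebra $B$. By \eqref{eqhyp} we can fix $g,g_1,\ldots,g_k\in\C[u][T,1/T]$ with
\[
g_i(x)=b_i,\qquad g(x)=\det J/f'(x).
\]

{\bf Step 2.} We construct the function $t$.

Let $y$ be a variable. For $N$ large, put
\[
h=x^N/\det J\in x^2B,\qquad t=x+hy,\qquad \varepsilon=t/x\in 1+xB[y].
\]
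Let $\Lambda=B[y,1/\varepsilon]$. It is a normal domain of dimension three, with
\[
t\Lambda=x\Lambda,\qquad \Lambda/t\Lambda=(B/xB)[y].
\]
The elements $u_1,u_2,t$ are algebraically independent. Let $P$ be the subring $\C[u][t,1/t]$ of $\Lambda[1/t]$. We claim that, for $N$ large, the elements
\begin{equation}\label{eqgen}
g_1(t),\ \ldots,\ g_k(t),\qquad t^{-N}g(t)f(t)
\end{equation}
of $P$ lie in $\Lambda$ and are congruent modulo $t\Lambda$ to $b_1,\ldots,b_k,y$.

For any integer $j$ we have $t^j-x^j=x^j(\varepsilon^j-1)\in x^{j-1}h\Lambda$. So for a fixed Laurent polynomial $q\in\C[u][T,1/T]$ and a fixed $l$, we have $q(t)-q(x)\in x^l\Lambda$ once $N$ is large. This proves the claim for the $g_i(t)$. It also gives $g(t)/g(x)\in 1+x\Lambda$, since $g(x)$ is a unit of $B[1/x]$ independent of $N$. By Taylor's formula, $f(t)=f'(x)hy+h^2r$ with $r\in B[y]$. Therefore
\[
t^{-N}g(t)f(t)=\varepsilon^{-N}\,\frac{g(t)}{g(x)}\Bigl(y+\frac{h}{f'(x)}\,r\Bigr).
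\]
For $N$ large we have $h/f'(x)\in xB$, and the claim follows. Fix such an $N$.

\medskip
{\bf Step 3.} We construct $Z$.

Let $Q$ be the normalization of the subalgebra of $P$ generated by $u_1,u_2,t$ and the elements \eqref{eqgen}. Since $P$ and $\Lambda$ are normal, $Q\subset P\cap\Lambda$. Also $Q[1/t]=P$, and $Q\to\Lambda/t\Lambda$ is surjective. Consider
\[
\psi:\Spec\Lambda\longrightarrow\Spec Q,\qquad \Sigma=\Spec\Lambda/t\Lambda.
\]
At a closed point of $\Sigma$, the map $\psi$ induces a surjection of completed local rings. Both rings have dimension three, and the source is a domain because $Q$ is normal. The surjection is therefore an isomorphism, and $\psi$ is \'etale along $\Sigma$.

It follows that $\Sigma\to\Spec Q/tQ$ is an \'etale closed immersion. It identifies $\Sigma$ with a union of connected components of the divisor $\{t=0\}$. The other connected components form an effective Cartier divisor on $\Spec Q$. Let $Z$ be its complement. Then $Z$ is normal and affine, and it satisfies (1). Since $\Spec\Lambda$ is open in $S\times\A^1$ and $\Sigma$ contains $\{p\}\times\A^1$, it also satisfies (2).

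\medskip
{\bf Step 4.} We trivialize the cotangent bundle of $Z^0$.

Consider the columns of $1$-forms
\[
\eta=(du_1,\ du_2,\ t^{-N}dt)^{\mathsf T},\qquad
\beta=(\alpha_1,\ \alpha_2,\ \varepsilon^{-N}dy)^{\mathsf T}.
\]
The first is a basis of the cotangent bundle of $Z-\{t=0\}$. The second is a basis of the cotangent bundle of the smooth locus of $\Spec\Lambda$. Since $dt=dx+y\,dh+h\,dy$ and $t^{-N}h=\varepsilon^{-N}/\det J$, we have
\[
\psi^*\eta=\Psi\beta,\qquad
\Psi=\begin{pmatrix}J&0\\ *&(\det J)^{-1}\end{pmatrix}\in SL_3(\Lambda[1/t]).
\]
The leading principal minors $J_{11}$, $\det J$, $1$ of $\Psi$ are units. By Gaussian elimination, $\Psi$ is a product of elementary matrices and a diagonal matrix of determinant one. By Whitehead's lemma, the diagonal factor is itself a product of elementary matrices over $\Lambda[1/t]$.

The map $Q\to\Lambda/t^l\Lambda$ is surjective for all $l$, by induction on $l$. Hence $P$ is dense in $\Lambda[1/t]$ for the ring topology in which the $t^l\Lambda$ form a basis of neighbourhoods of zero. Replace the off-diagonal entry of each elementary factor of $\Psi$ by a sufficiently close element of $P$. This gives a matrix $\Psi'\in SL_3(P)$ such that all the entries of $\Psi'^{-1}\Psi-1$ lie in $t\Lambda$.

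Put $\eta'=\Psi'^{-1}\eta$. It is again a basis on $Z-\{t=0\}$. Its pull-back $\Psi'^{-1}\Psi\beta$ is a basis at every smooth point of $\Spec\Lambda$ lying on $\Sigma$. Since $\psi$ is \'etale along $\Sigma$ and maps $\Sigma$ onto $\{t=0\}\subset Z$, the column $\eta'$ is a basis on all of $Z^0$. As $\det\Psi'=1$, the exterior product of its entries is $t^{-N}du_1\wedge du_2\wedge dt$. This proves (3). \qed

\subsection{The logarithmic Kodaira dimension}
Let $C_1,C_2,C_3\subset\A^1$ be Zariski open neighbourhoods of $u_1(p)$, $u_2(p)$ and $0$ respectively. Put
\[
Z_1=\varphi^{-1}(C_1\times C_2\times C_3),\qquad U=C_1\times C_2\times(C_3-\{0\}).
\]
Then $Z_1$ is a singular normal rational affine threefold. Its smooth locus $Z_1^0$ has trivial tangent bundle and contains $U$ as an open subset. We claim that $\kb(Z_1^0)=\kb(U)$.

A logarithmic $m$-canonical form on a smooth variety is a regular $m$-canonical form with a pole of order at most $m$ along every prime divisor on every smooth birational model. So we have only to show that each such form $\xi$ on $U$ is regular on $Z_1^0$. The bound on the pole along the plane $t=0$ of $\A^3$ gives
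\[
\xi=a\,\bigl(t^{-1}du_1\wedge du_2\wedge dt\bigr)^{m}
=a\,t^{m(N-1)}\bigl(t^{-N}du_1\wedge du_2\wedge dt\bigr)^{m},
\]
with $a$ regular on $C_1\times C_2\times C_3$. By Lemma \ref{three}(3), $\xi$ is regular on $Z_1^0$, as claimed.

Finally, take non-empty open subsets $C_4,\ldots,C_n$ of $\A^1$. The variety $Z_1\times C_4\times\cdots\times C_n$ is singular, normal, rational and affine, and its smooth locus has trivial tangent bundle. Since $\kb$ is additive on products, this smooth locus has logarithmic Kodaira dimension
\[
\kb(C_3-\{0\})+\sum_{i\neq 3}\kb(C_i).
\]
The complement of $0$, $1$ or $2$ points in $\A^1$ has $\kb$ equal to $-\infty$, $0$ or $1$ respectively. So the first term can be made $0$ or $1$, and each of the others can be made $-\infty$, $0$ or $1$. Every value in $\{-\infty,0,1,\ldots,n\}$ is obtained. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

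\bibitem{Am}
F. Ambro, \emph{An injectivity theorem}, Compos. Math. {\bf 150} (2014), 999--1023.

\bibitem{BG}
H. Bergner and P. Graf, \emph{The Lipman-Zariski conjecture in genus one higher}, Forum Math. Sigma {\bf 8} (2020), e21.

\bibitem{BGK}
I. Biswas, R. V. Gurjar and S. U. Kolte, \emph{On the Zariski-Lipman conjecture for normal algebraic surfaces}, J. London Math. Soc. (2) {\bf 90} (2014), 270--286; arXiv:1403.5613.

\bibitem{Co}
M. Corr\^ea, \emph{Foliations and free tangent sheaves}, arXiv:2611.41117.

\bibitem{De}
P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{Dr}
S. Druel, \emph{The Zariski-Lipman conjecture for log canonical spaces}, Bull. London Math. Soc. {\bf 46} (2014), 827--835.

\bibitem{EV}
H. Esnault and E. Viehweg, \emph{Lectures on Vanishing Theorems}, DMV Seminar {\bf 20}, Birkh\"auser (1992).

\bibitem{Fl}
H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. {\bf 94} (1988), 317--326.

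\bibitem{Fu}
O. Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. {\bf 48} (2012), 339--371.

\bibitem{G}
P. Graf, \emph{The Lipman-Zariski conjecture in low genus}, Int. Math. Res. Not. (2021); arXiv:1801.05753.

\bibitem{GK}
P. Graf and S. J. Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman-Zariski conjecture}, Doc. Math. {\bf 19} (2014), 815--830.

\bibitem{H}
M. Hochster, \emph{The Zariski-Lipman conjecture in the graded case}, J. Algebra {\bf 47} (1977), 411--424.

\bibitem{Iz}
S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985), 719--735.

\bibitem{KZ}
S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups {\bf 4} (1999), 53--95.

\bibitem{Ka}
R. K\"allstr\"om, \emph{The Zariski-Lipman conjecture for complete intersections}, J. Algebra {\bf 337} (2011), 169--180.

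\bibitem{KM}
J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press (1998).

\bibitem{Li}
J. Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. {\bf 87} (1965), 874--898.

\bibitem{OA}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{SW}
G. Scheja and H. Wiebe, \emph{Zur Chevalley-Zerlegung von Derivationen}, Manuscripta Math. {\bf 33} (1980), 159--176.

\bibitem{SS}
D. van Straten and J. Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg {\bf 55} (1985), 97--110.

\end{thebibliography}
\end{document}
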